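\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On pure-cycle Hurwitz numbers of genus zero in positive characteristic}
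\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count genus zero covers of the projective line in characteristic $p$ with general branch points, having arbitrary tame ramification over two of these points and a single ramification point of index less than $p$ over each of the others. The formula holds in every degree and for every number of branch points. It extends results of Osserman and of Bouw--Osserman on pure-cycle covers with three branch points, and with four branch points in degree $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the enumeration of tame covers $\PP^1\to\PP^1$ in characteristic $p$. A cover is called \emph{pure-cycle} if there is only one ramification point over each branch point. Our main result determines the number of pure-cycle covers with general branch points whenever the ramification indices are less than $p$. Over two of the branch points, we can in fact allow any tame ramification.

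Over the complex numbers, Riemann's existence theorem turns the enumeration of covers into a problem about permutations. The answer is unchanged in characteristic $p$ if $p$ exceeds the degree (cf.\ \cite{Fulton}). For smaller $p$, tame covers still lift to characteristic zero, but some covers in characteristic zero have bad reduction, even when the branch points are generic. The number of those which survive is called the \emph{$p$-Hurwitz number}. Even basic questions are delicate in this range: the irreducibility of the spaces of simple covers was proved only recently \cite{CHT}.

Pure-cycle covers of genus zero are the best studied case. Liu--Osserman \cite{LO} computed their number in characteristic zero for up to four branch points. In characteristic $p$, and for indices less than $p$, Osserman counted the covers with general \emph{ramification} points \cite{Os1} and solved the existence problem for general branch points \cite{Os2}. This gives the $p$-Hurwitz numbers for three branch points. Bouw--Osserman \cite{BO} then treated four branch points in degree $p$, and further special families appear in work of Bouw--Zapponi \cite{BZ}.

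There are two obstacles to going further. The first is that a separable cover may become inseparable when its branch points collide, so that the usual degeneration arguments lose covers; see \cite{Bouw} for examples with generic branch points. The second is that one needs the number of certain three-point covers with good reduction. In \cite{BO} both are handled using the stable reduction of Galois covers and formulas of Wewers \cite{Wewers}, which require that $p^2$ not divide the order of the monodromy group. This hypothesis fails for the symmetric group in degree at least $2p$. We therefore avoid Galois closures and work with the logarithmic differential of the cover.

\subsection{Main results}
Let $p$ be a prime or zero. When $p=0$, the conditions ``$<p$'' and ``$\le p$'' are void, and ``divisible by $p$'' means ``equal to zero''.

A \emph{type} is a pair $(m;e)$, where $m=(m_1,\dots,m_n)$ consists of non-zero integers, $e=(e_1,\dots,e_r)$ consists of $r\ge1$ integers $e_j\ge 2$, and
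\[
\sum_{i=1}^n m_i=0,\qquad \sum_{j=1}^r(e_j-1)=n-2 .
\]
Its degree $d$ is the sum of the positive $m_i$. We call the type \emph{$p$-small} if no $m_i$ is divisible by $p$ and $e_j<p$ for all $j$. The degree and the $m_i$ may be arbitrarily large.

Let $b=(b_1,\dots,b_r)$ be distinct non-zero elements of an algebraically closed field of characteristic $p$. A \emph{cover of type $(m;e)$ branched at $b$} consists of a smooth projective curve $C$ of genus zero, distinct points $a_1,\dots,a_n\in C$, and a function $f$ on $C$ with
\[
\Div f=\sum_i m_i a_i,
\]
such that $f$ has ramification index $e_j$ at some point $P_j$ over $b_j$, for each $j$. For a $p$-small type, the Riemann--Hurwitz formula shows that $f$ is ramified nowhere else outside the $a_i$. We let $H_p(m;e)$ be the number of isomorphism classes of such covers for general $b$.

The zeros and poles of $f$ are labelled here. To forget the labels, one divides by the number of permutations of $\{1,\dots,n\}$ preserving $m$, and covers are then weighted by the inverse of their number of automorphisms. In particular, the number of pure-cycle covers of degree $d$ with indices $e_0,\dots,e_{r+1}$ is
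\begin{equation}\label{eq:pure}
h_p(d;e_0,\dots,e_{r+1})=\frac{H_p\bigl(e_0,1^{d-e_0},-e_{r+1},(-1)^{d-e_{r+1}};\,e_1,\dots,e_r\bigr)}{(d-e_0)!\,(d-e_{r+1})!},
\end{equation}
where exponents denote repetition. No weights occur in \eqref{eq:pure}, since an automorphism would fix at least three points.

\subsubsection{The formula}
For a tuple $w=(w_1,\dots,w_n)$ of integers with sum zero, set
\begin{equation}\label{eq:N}
N_p(w)=\sum_{\cJ}(-1)^{|\cJ|-1}(n-1)^{|\cJ|-2}\prod_{J\in\cJ}(|J|-1)!\,.
\end{equation}
Here $\cJ$ runs over the partitions of $\{1,\dots,n\}$ such that $\sum_{i\in J}w_i$ is divisible by $p$ for every block $J\in\cJ$, and $|\cJ|$ is the number of blocks.

Consider a tree with vertex set $\{1,\dots,r\}$, to which $n$ legs labelled $1,\dots,n$ are attached. A \emph{flag} at a vertex is a leg or a half-edge at that vertex. The \emph{weight} $w(x)$ of a flag $x$ is the sum of the $m_i$ over the legs $i$ which lie beyond $x$, a leg being counted as beyond itself.

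\begin{definition}
We let $\cT_p(m;e)$ be the set of such trees $\Gamma$ with the following properties.
\begin{enumerate}
\item There are exactly $e_j+1$ flags at the vertex $j$. We write $w^{(j)}$ for the tuple of their weights.
\item If an edge $\eps$ joins vertices $j<j'$, then its flag at $j'$ has positive weight not divisible by $p$. We denote this weight by $w(\eps)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $(m;e)$ be a $p$-small type.
\begin{enumerate}
\item If $r=1$, then $H_p(m;e)=N_p(m)$.
\item In general,
\[
H_p(m;e)=\sum_{\Gamma\in\cT_p(m;e)}\ \prod_{\eps}w(\eps)\ \prod_{j=1}^rN_p(w^{(j)}),
\]
where $\eps$ runs over the edges of $\Gamma$.
\end{enumerate}
\end{theorem}

By (1), every term in (2) is non-negative. Hence a cover with general branch points exists if and only if some $\Gamma\in\cT_p(m;e)$ has all its numbers $N_p(w^{(j)})$ non-zero.

The geometric input for (2) is Proposition \ref{prop:crucial}. It says that when the $b_j$ degenerate at pairwise different rates, \emph{every} cover of $p$-small type breaks up into tame three-point covers. Good degeneration of this kind was proved in \cite[Theorem 1.3]{BO} for four branch points, degree $p$ and odd indices.

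\subsubsection{A generating function}
Theorem \ref{thm:main} can be stated without trees or partitions. Assume $p>2$. Take variables $x_a,y_a$ for the positive integers $a$ prime to $p$, and $t_e$ for $2\le e<p$. Set
\[
F=\sum_{a}\frac{x_ay_a}{a}+\sum_{\mu,\nu,e}H_p(\mu,-\nu;e)\,
\frac{x_{\mu_1}\cdots x_{\mu_{n_+}}}{n_+!}\,
\frac{y_{\nu_1}\cdots y_{\nu_{n_-}}}{n_-!}\,
\frac{t_{e_1}\cdots t_{e_r}}{r!},
\]
where $\mu,\nu,e$ run over the ordered tuples of positive integers for which $(\mu,-\nu;e)$ is a $p$-small type. Let $u(z)=\sum_{a\in\Z\setminus p\Z}u_az^a$, and define
\[
L=\prod_{\zeta^p=1}\bigl(\lambda-u(\zeta z)\bigr),\qquad
\mathsf H_e(u)=-\frac1{e^2}\,[z^0\lambda^{-1}]\,L^{e/p}.
\]
Here $\zeta$ runs over the complex $p$-th roots of unity, $L^{e/p}=\lambda^e+\cdots$ is expanded in descending powers of $\lambda$, and brackets extract a coefficient.

\begin{theorem}\label{thm:HJ}
For $2\le e<p$ we have
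\[
\frac{\partial F}{\partial t_e}=\mathsf H_e(u)\Big|_{u_a=x_a,\ u_{-a}=a\,\partial F/\partial x_a\ \ (a>0)} .
\]
These equations determine $F$ from $F|_{t=0}=\sum_a x_ay_a/a$.
\end{theorem}

Residues of the powers $L^{e/p}$ are the Hamiltonians of the dispersionless $p$-th Gelfand--Dickey hierarchy (see \cite{Dickey}). Thus $F$ satisfies the Hamilton--Jacobi equations of that hierarchy, written in terms of the roots of $L$. We will not use this interpretation.

\subsubsection{Covers of degree $p$}
In degree $p$, the difference with characteristic zero has a closed form.

\begin{corollary}\label{cor:degp}
Let $(m;e)$ be a $p$-small type of degree $p>0$, where $m$ has $n_+$ positive and $n_-$ negative entries. Then
\[
H_p(m;e)=H_0(m;e)-p^{\,r-1}(n_+-1)!\,(n_--1)!\,.
\]
In particular, for $R\ge3$ and $2\le e_j<p$ with $\sum_{j=1}^R(e_j-1)=2p-2$,
\[
h_p(p;e_1,\dots,e_R)=h_0(p;e_1,\dots,e_R)-p^{\,R-3}.
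\]
\end{corollary}

The case $R=4$ is the main theorem of \cite{BO}. The case $r=1$ of the first formula contains \cite[Theorem 1.2]{BO}, without its parity hypothesis, provided covers are weighted as above. The following table lists the earlier results which Theorem \ref{thm:main} extends.
\[
\begin{array}{l|l}
\hline
\text{Previously studied case} & \text{Reference}\\
\hline
\text{Three branch points, pure cycles of length $<p$} & \text{\cite{Os1}, \cite{Os2}}\\
\text{Existence, pure cycles of length $<p$} & \text{\cite{Os2}}\\
\text{Four branch points, pure cycles, degree $p$} & \text{\cite[Theorem 1.1]{BO}}\\
\text{Three branch points, one with two cycles, degree $p$} & \text{\cite[Theorem 1.2]{BO}}\\
\text{Characteristic zero, $r=1$} & \text{\cite{Sugiyama}, \cite{GT}, \cite{CP}}\\
\text{Characteristic zero, sums over trees} & \text{\cite{CJM}, \cite{BBM}}\\
\hline
\end{array}
\]
We make no claim about covers of positive genus, or about indices $e_j>p$.

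\subsubsection{Proof strategy and organization of the paper}
A cover of type $(m;e)$ gives a differential $\omega=df/f$ with residue $m_i$ at $a_i$ and a zero of order $e_j-1$ at $P_j$. In equal characteristic these residues are constants, so a sum of residues which tends to zero in a degeneration must be identically zero. On a component of the limit curve where $\omega$ vanishes to maximal positive order, we would therefore find a differential with one zero, several poles and no residues. No such differential exists when $e_j<p$. This rules out inseparable limits, and the covers with a given limit are then counted on $\Mbar_{0,n+r}$.

It remains to count differentials with given residues and a single zero. Over $\mathbb C$ this was done by Sugiyama \cite{Sugiyama}, Gendron--Tahar \cite{GT} and Chen--Prado \cite{CP}, and \eqref{eq:N} for $p=0$ is the case of simple poles in \cite[Theorem 1.2]{CP}. The case $p>0$ does not follow by lifting, because the partial sums which vanish modulo $p$ need not vanish simultaneously for any lift. We follow Sugiyama in applying B\'ezout's theorem to weighted power sums, and we compute the excess multiplicities by an argument valid in characteristic $p$. The same equations, and the role of primes dividing partial sums, occur in Zapponi's work on trees of diameter four \cite{Zapponi}. Our use of orders of vanishing of $\omega$ is in the spirit of the twisted differentials of \cite{BCGGM} and the different function of \cite{CTT}.

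In \S2 we record some facts on differentials and stable rational curves. In \S3 we count differentials with a single zero. In \S4 we determine the limits of covers and count their smoothings. The results stated above are deduced in \S5.

\section{Background on differentials and stable rational curves}

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$ and $K$ is an algebraic closure of $k((t))$. We write $\val$ for the valuation of $K$, $\cO_K$ for its valuation ring, and a bar for reduction to $k$. Every finite extension of $k((t))$ in $K$ has a complete valuation ring, so Hensel's lemma applies, and power series over $k$ can be evaluated at elements of positive valuation.

\subsection{Residues}
\subsubsection{}
In characteristic zero the following lemma is well known; cf.\ \cite[Lemma 3.6]{BCGGM}. It is the main place where the bound on the ramification indices is used.

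\begin{lemma}\label{lem:noresidue}
Let $1\le e<p$, and let $\eta\neq0$ be a rational differential on $\PP^1_k$ whose divisor of zeros is $(e-1)P$ for a point $P$. If $\eta$ has at least two poles, then some residue of $\eta$ is non-zero.
\end{lemma}

\begin{proof}
We may assume that $P=\infty$ and that $P$ is not a pole. Then
\[
\eta=c\,\frac{dz}{\prod_{i=1}^h(z-x_i)^{n_i}},\qquad h\ge2,\qquad \sum_i n_i=e+1 .
\]
Suppose that all residues vanish. Since $n_i\le e<p$, the partial fraction expansion can be integrated term by term. We get $\eta=dg$, where $g(\infty)=0$ and $g$ has degree $\sum_i(n_i-1)\le e-1$. So $g$ vanishes at $\infty$ to some order $o$ with $1\le o\le e-1<p$. Then $dg$ vanishes there to order $o-1<e-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $x_1,\dots,x_n\in\cO_K$ be distinct and let $\rho_1,\dots,\rho_n\in k$. Suppose that
\[
\sum_i\frac{\rho_i\,dz}{z-x_i}=c\,\frac{B(z)\,dz}{\prod_i(z-x_i)}
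\]
with $c\in K^\times$, $B\in\cO_K[z]$ and $\bar B\ne0$. Set $\eta=\bar B\,dz/\prod_i(z-\bar x_i)$.
\begin{enumerate}
\item We have $\val c\ge0$.
\item For $x\in k$, the element $c^{-1}\sum_{\bar x_i=x}\rho_i$ lies in $\cO_K$ and reduces to the residue of $\eta$ at $x$.
\item If $\val c>0$, then all the sums $\sum_{\bar x_i=x}\rho_i$ and all residues of $\eta$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $cB\in\cO_K[z]$. For (2), write $\prod_i(z-x_i)=Q_1Q_2$, where $Q_1$ is the product of the factors with $\bar x_i=x$. The resultant of $Q_1$ and $Q_2$ is a unit. Hence $B/(Q_1Q_2)=B_1/Q_1+B_2/Q_2$ with $B_1,B_2\in\cO_K[z]$ and $\deg B_1<\deg Q_1$. Both before and after reduction, the sum of the residues at the roots of $Q_1$ is the coefficient of $z^{\deg Q_1-1}$ in $B_1$. This gives (2). Finally, (3) follows from (2), since an element of $k$ of positive valuation is zero.
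\end{proof}

\subsection{Stable models}\label{ss:stable}
\subsubsection{}
Let $C$ be a smooth curve of genus zero over $K$ with at least three distinct marked points, and consider its stable model \cite{Knudsen}. The components $C_v$ of the special fiber are the vertices of a tree. A \emph{special point} of $C_v$ is a node or a marked point on it.

Each $v$ determines a coordinate $z_v$ on $C$, up to $\mathrm{PGL}_2(\cO_K)$, whose reduction is a coordinate on $C_v$. A marked point lies \emph{beyond} the special point $x\in C_v$ if its $z_v$-coordinate reduces to $x$. For a divisor $\Delta$ supported on the marked points, let $\Delta(x)$ be the degree of the part of $\Delta$ lying beyond $x$.

We write $\val_v$ for the Gauss valuation of $K(z_v)$. For a rational differential $\omega\ne0$, its \emph{level} at $v$ is
\[
\lev_v\omega=\val_v(\omega/dz_v).
\]
This does not depend on the choice of $z_v$. A node has a local equation $XY=c$, and we call $\val c>0$ its \emph{thickness}.

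\begin{lemma}\label{lem:slopes}
Let $g$ be a rational function and $\omega$ a rational differential on $C$, both non-zero and with divisors supported on the marked points.
\begin{enumerate}
\item After scaling by constants, $g$ and $\omega$ reduce to a non-zero function and a non-zero differential on $C_v$. Their divisors are $\sum_x(\Div g)(x)\,x$ and $\sum_x(\Div\omega)(x)\,x$, where $x$ runs over the special points of $C_v$.
\item If a marked point $P$ specializes to $C_v$ and is neither a zero nor a pole of $g$, then $\val g(P)=\val_vg$.
\item If $x\in C_v$ is a node of thickness $\theta$ joining $C_v$ to $C_{v'}$, then
\[
\val_{v'}g-\val_vg=\theta\,(\Div g)(x),\qquad
\lev_{v'}\omega-\lev_v\omega=\theta\,\bigl((\Div\omega)(x)+1\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z=z_v$ so that $\infty$ is not a special point of $C_v$. Then $g$ and $\omega/dz$ are constants times products of powers of factors $z-\alpha$, where $\alpha\in\cO_K$ is a marked point. Parts (1) and (2) follow. For (3), we can also arrange that $x=0$ and $z_{v'}=z/c$ with $\val c=\theta$. Then $\val_{v'}(z-\alpha)$ is $\theta$ if $\alpha$ lies beyond $x$ and is $0$ otherwise, while $dz=c\,dz_{v'}$.
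\end{proof}

\section{Differentials with a single zero}\label{sec:single}

In this section we fix $2\le n\le p$ and elements $\rho_1,\dots,\rho_n\in k^\times$ with sum zero. A non-empty subset $J\subset\{1,\dots,n\}$ is \emph{null} if $\sum_{i\in J}\rho_i=0$, and a partition is null if all its blocks are. A null subset has at least two elements.

\subsection{Power sums}
\subsubsection{}
For $a\in\A^n$, set $s_l(a)=\sum_i\rho_ia_i^l$, so that $s_0=0$. We have
\[
\sum_i\frac{\rho_i\,dz}{z-a_i}=\sum_{l\ge1}s_l(a)\,z^{-l-1}dz .
\]
Thus this differential vanishes to order at least $j$ at $\infty$ if and only if $s_1=\dots=s_j=0$. The \emph{pattern} of $a$ is the partition of $\{1,\dots,n\}$ according to equality of coordinates. We will repeatedly use two consequences of the Vandermonde determinant.
\begin{enumerate}
\item[(V1)] If $s_0(a)=\dots=s_h(a)=0$, then either the pattern of $a$ is null, or it has at least $h+2$ blocks which are not null.
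\item[(V2)] If the $a_i$ are distinct and $h<p$, then every $h\times h$ minor of the matrix
\[
(\partial s_l/\partial a_i)=(l\rho_ia_i^{l-1}),\qquad 1\le l\le h,\quad 1\le i\le n,
\]
is non-zero.
\end{enumerate}

For $0\le j\le n-2$, let $X_j\subset\A^n$ be the locally closed subscheme on which the coordinates are distinct and $s_1=\dots=s_j=0$. By (V2), it is empty or smooth of pure dimension $n-j$. The two-dimensional group of affine transformations $z\mapsto\alpha z+\beta$ acts freely on it. So $X_{n-2}$ is a finite disjoint union of orbits, and we write $N(\rho)$ for their number. We obtain the following.

\begin{lemma}\label{lem:reduced}
The locus in $M_{0,n+1}$ of pointed curves $(C,a_1,\dots,a_n,P)$ such that the differential with simple poles of residue $\rho_i$ at $a_i$ vanishes to order $n-2$ at $P$ is a reduced scheme consisting of $N(\rho)$ points. \qed
\end{lemma}

\subsubsection{}\label{sss:T}
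Let $J$ be null and fix $i_J\in J$. For $x\in\A^J$, write $M_{J,l}(x)=\sum_{i\in J}\rho_ix_i^l$. Given $c\ne0$, consider the equations
\begin{equation}\label{eq:block}
x_{i_J}=0,\qquad M_{J,l}(x)=0\quad(1\le l\le|J|-2),\qquad M_{J,|J|-1}(x)=c .
\end{equation}
Every solution has distinct coordinates. Otherwise its pattern would be null by (V1), forcing $c=0$. By (V2), the Jacobian is invertible at every solution.

Conversely, $M_{J,|J|-1}$ does not vanish at a point with distinct coordinates where the lower $M_{J,l}$ vanish, again by (V1). It is homogeneous of degree $|J|-1<p$. The number of solutions of \eqref{eq:block} is therefore
\[
T(J):=(|J|-1)\,N(\rho|_J),
\]
over $k$ or over any algebraically closed extension of $k$.

\subsection{Excess components}
\subsubsection{}\label{sss:local}
Let $\beta\in\A^n$ be a point whose pattern $\cJ$ is null, and write $\beta_J$ for its value on the block $J$. Set
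\[
q=n-|\cJ|=\sum_{J\in\cJ}(|J|-1),
\]
so that $q<p$. We use coordinates $a_i=\beta_J+y_i$ for $i\in J$, and we let $M$ be the column vector with the $q$ entries $M_{J,l}(y)$, for $J\in\cJ$ and $1\le l\le|J|-1$.

\begin{lemma}\label{lem:matrix}
There is a $q\times q$ matrix $A(y)$ of polynomials such that
\[
(s_1,\dots,s_q)^{\mathrm t}=A(y)\,M
\]
and $A(0)$ is invertible. If $v(y)$ denotes the last column of $A(y)^{-1}$, then $v_{J,|J|-1}(0)\ne0$ for every $J\in\cJ$.
\end{lemma}

\begin{proof}
We have $s_h=\sum_{J}\sum_{l}\binom hl\beta_J^{h-l}M_{J,l}$ and $M_{J,0}=0$. The sequence $(M_{J,l})_{l\geq 0}$ satisfies the linear recurrence with characteristic polynomial $\prod_{i\in J}(Y-y_i)$. So for $l\ge|J|$, the polynomial $M_{J,l}$ is a combination of $M_{J,1},\dots,M_{J,|J|-1}$ with coefficients vanishing at $y=0$. This gives $A$, and the entry of $A(0)$ in row $h$ and column $(J,l)$ is the value of $\frac1{l!}(d/dz)^l z^h$ at $\beta_J$.

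A linear relation among the rows of $A(0)$ is a polynomial $Q$ of degree at most $q$, with $Q(0)=0$, such that $Q'$ is divisible by $\Pi=\prod_J(z-\beta_J)^{|J|-1}$. As $\deg\Pi=q$, we get $Q'=0$. Since $q<p$, it follows that $Q=0$. Thus $A(0)$ is invertible.

By the definition of $v$, for every polynomial $Q$ of degree at most $q$ we have
\[
[z^q]\,Q=\sum_{J,l}v_{J,l}(0)\,\frac{Q^{(l)}(\beta_J)}{l!}.
\]
Fix a block $J_0$ and take $Q$ of degree $q$ with $Q'=\Pi/(z-\beta_{J_0})$. The left side is $1/q$. On the right, only the term $(J_0,|J_0|-1)$ can be non-zero. Hence $v_{J_0,|J_0|-1}(0)\ne0$.
\end{proof}

\begin{lemma}\label{lem:avoid}
If $q\le j\le n-2$, then $\beta$ does not lie in the closure $\overline X_j$ of $X_j$.
\end{lemma}

\begin{proof}
On the open neighbourhood of $\beta$ where $\det A\ne0$, the equations $s_1=\dots=s_q=0$ imply $M=0$. By (V1) applied to a block, this is impossible for a point with distinct coordinates.
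\end{proof}

\subsubsection{}
The next lemma will compute the intersection multiplicities.

\begin{lemma}\label{lem:branches}
In the situation of \S\ref{sss:local}, the number of $y\in K^n$ such that
\begin{itemize}
\item $\val y_i>0$ for all $i$, and $y_{i_J}=0$ for all $J\in\cJ$,
\item the point $a=\beta+y$ has distinct coordinates,
\item $s_1(a)=\dots=s_{q-1}(a)=0$ and $s_q(a)=t$,
\end{itemize}
is $\prod_{J\in\cJ}T(J)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:matrix}, the equations are equivalent to $M=t\,v(y)$. Here $v(y)$ has entries in $\cO_K$, and each $v_{J,|J|-1}(y)$ is a unit.

Consider a solution and a block $J$, and put $h=|J|$. Choose $\gamma\in K$ with $\val\gamma=\min_{i\in J}\val y_i$, and set $x_i=y_i/\gamma$ for $i\in J$. We claim that $c:=t/\gamma^{h-1}$ is a unit. We have
\[
M_{J,l}(x)=c\,\gamma^{h-1-l}\,v_{J,l}(y)\qquad(1\le l\le h-1).
\]
The case $l=h-1$ shows that $\val c\ge0$. Write
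\[
\sum_{i\in J}\frac{\rho_i}{z-x_i}=c\,\frac{B(z)}{\prod_{i\in J}(z-x_i)} .
\]
Then $cB$ is the polynomial part of $\prod_{i\in J}(z-x_i)\cdot\sum_{l=1}^{h-1}M_{J,l}(x)z^{-l-1}$. As $\val\gamma>0$, it follows that $B\in\cO_K[z]$ reduces to the non-zero constant $v_{J,h-1}(0)$.

The differential $\eta=\bar B\,dz/\prod_{i\in J}(z-\bar x_i)$ has divisor of zeros $(h-2)\infty$. It has at least two poles, because $x_{i_J}=0$ and some $x_i$ is a unit. If $\val c>0$, then all its residues vanish by Lemma \ref{lem:reduction}(3). This contradicts Lemma \ref{lem:noresidue} with $e=h-1<p$, and the claim follows.

Now choose roots $\gamma_J=t^{1/(|J|-1)}$ and substitute $y_i=\gamma_Jx_i$ for $i\in J$. By the claim, every solution has $x\in\cO_K^n$. The equations become
\[
x_{i_J}=0,\qquad M_{J,l}(x)=\gamma_J^{|J|-1-l}\,v_{J,l}(y)\quad(1\le l\le|J|-1).
\]
Their reduction is the product over $J\in\cJ$ of the systems \eqref{eq:block}, with the constants $v_{J,|J|-1}(0)$. By \S\ref{sss:T}, the reduced system has $\prod_JT(J)$ solutions. At each of them the Jacobian is invertible and the coordinates within each block are distinct. Hensel's lemma now gives the result.
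\end{proof}

\begin{proposition}\label{prop:recursion}
We have
\[
\sum_{\cJ\ \mathrm{null}}\frac{1}{(n-|\cJ|)!}\prod_{J\in\cJ}T(J)=1 .
\]
\end{proposition}

\begin{proof}
The case $n=2$ is clear, so assume $n\ge3$. Each $\overline X_j$ is a cone, and we let $\delta_j$ be its degree. Then $\delta_0=1$. Also $\delta_{n-2}=N(\rho)$, since $\overline X_{n-2}$ is a union of $N(\rho)$ planes.

Let $0\le j\le n-3$. The function $s_{j+1}$ vanishes on no component of $\overline X_j$, and it cuts out the smooth scheme $X_{j+1}$ on $X_j$. By B\'ezout's theorem,
\begin{equation}\label{eq:bezout}
(j+1)\,\delta_j=\delta_{j+1}+\sum_W\mult(W)\deg W .
\end{equation}
Here $W$ runs over the components of $\overline X_j\cap\{s_{j+1}=0\}$ on which two coordinates coincide, and $\mult(W)$ is the length of $\cO_{\overline X_j,W}/(s_{j+1})$. Each $W$ has dimension $n-j-1$.

We first determine the possible $W$. Let $\cJ$ be the pattern of a general point of $W$, and let $L_\cJ\subset\A^n$ be the linear space of tuples which are constant on each block. Then $W\subset L_\cJ$, so $n-j-1\le|\cJ|\le n-1$.

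Suppose that $\cJ$ is not null. By (V1), at least $j+3$ of its blocks are not null. As in (V2), the restrictions of $s_1,\dots,s_{j+1}$ to $L_\cJ$ then have independent differentials at a general point of $W$. This gives $\dim W\le|\cJ|-j-1<n-j-1$, which is false. So $\cJ$ is null, and Lemma \ref{lem:avoid} gives $n-|\cJ|>j$. Therefore $|\cJ|=n-j-1$ and $W=L_\cJ$, which has degree one.

Conversely, let $\cJ$ be null with $n-|\cJ|=j+1$, and set $\mult(L_\cJ)=0$ if $L_\cJ\not\subset\overline X_j$. We show that
\begin{equation}\label{eq:mult}
\mult(L_\cJ)=\prod_{J\in\cJ}T(J).
\end{equation}
Consider the projection $\A^n\to\A^{\cJ}$ given by the coordinates $a_{i_J}$. It maps $L_\cJ$ isomorphically onto $\A^\cJ$, and its restriction to $X_j$ is smooth by (V2). Let $k'$ be an algebraic closure of the function field of $\A^\cJ$, and let $Y$ be the geometric generic fiber of $\overline X_j\to\A^\cJ$. This is a reduced curve over $k'$ (possibly empty), and all but finitely many of its points lie over $X_j$. The generic point of $L_\cJ$ gives a point $\beta\in\A^n(k')$ with pattern $\cJ$.

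The completed local ring $\widehat\cO_{Y,\beta}$ is free of rank $\mult(L_\cJ)$ over $k'[[t]]$, where $t$ acts as $s_{j+1}$. By (V2), it becomes \'etale over $k'((t))$ after inverting $t$. Its rank is therefore its number of $k'[[t]]$-algebra homomorphisms to an algebraic closure of $k'((t))$. These are exactly the solutions counted in Lemma \ref{lem:branches}, with $k'$ in place of $k$. This proves \eqref{eq:mult}.

Dividing \eqref{eq:bezout} by $(j+1)!$ and summing over $0\le j\le n-3$, we get
\[
1=\frac{N(\rho)}{(n-2)!}+\sum_{\cJ\ \mathrm{null},\ |\cJ|\ge2}\frac1{(n-|\cJ|)!}\prod_{J\in\cJ}T(J).
\]
The first term on the right is the contribution of the partition with one block.
\end{proof}

\subsection{Solution of the recursion}
\subsubsection{}
We can now extend the formula of \cite{CP} for simple poles to characteristic $p$.

\begin{theorem}\label{thm:single}
For $2\le n\le p$ and $\rho\in(k^\times)^n$ with sum zero,
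\[
N(\rho)=\sum_{\cJ\ \mathrm{null}}(-1)^{|\cJ|-1}(n-1)^{|\cJ|-2}\prod_{J\in\cJ}(|J|-1)!\,.
\]
\end{theorem}

\begin{proof}
We work with power series over the ring $\Q[\xi_1,\dots,\xi_n]/(\xi_1^2,\dots,\xi_n^2)$, and write $\xi^J=\prod_{i\in J}\xi_i$. Set
\[
\Phi(X)=1+\sum_{J\ \mathrm{null}}T(J)\,\xi^JX^{|J|},\qquad
U(X)=\sum_{J\ \mathrm{null}}(|J|-1)!\,\xi^JX^{|J|}.
\]
Let $S$ be a subset with $h\ge1$ elements. The coefficient of $\xi^SX^h$ in $\Phi^h$ is
\[
\sum_\cJ\frac{h!}{(h-|\cJ|)!}\prod_{J\in\cJ}T(J),
\]
summed over the null partitions of $S$. It vanishes if $S$ is not null, and otherwise it equals $h!$ by Proposition \ref{prop:recursion} applied to $\rho|_S$. Hence
\begin{equation}\label{eq:PhiU}
[X^h]\,\Phi^h=h\,[X^h]\,U\qquad(h\ge1).
\end{equation}

Let $Y=X+\cdots$ be the series with $Y=X\,\Phi(Y)$. We use the Lagrange inversion formula \cite[\S5.4]{Stanley} twice. First,
\[
[X^h]\log(Y/X)=\frac1h\,[X^h]\,\Phi(X)^h .
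\]
So \eqref{eq:PhiU} says that $X=Y\exp(-U(X))$. Regarding $X$ as a series in $Y$, we have $\Phi(Y)=Y/X$, and a second application gives
\[
[Y^n]\,\Phi(Y)=[Y^{n-1}]\,X^{-1}=-\frac1{n-1}\,[X^n]\exp\bigl(-(n-1)U(X)\bigr).
\]
The coefficient of $\xi_1\cdots\xi_n$ on the left is $(n-1)N(\rho)$. Expanding the exponential on the right gives the formula.
\end{proof}

In particular, if $w$ is a tuple of $n\le p$ integers with sum zero, none divisible by $p$, then $N_p(w)=N(\rho)$, where $\rho$ is the image of $w$ in $k^n$.

\section{Degenerations of covers}

In this section we fix a $p$-small type $(m;e)$ and elements $b_1,\dots,b_r\in K^\times$ with
\begin{equation}\label{eq:b}
\val b_1>\val b_2>\dots>\val b_r .
\end{equation}

\subsection{The crucial proposition}
\subsubsection{}\label{sss:dictionary}
Let $(C,a_1,\dots,a_n,P_1,\dots,P_r)$ be a smooth pointed curve of genus zero over $K$. Up to a scalar, there is a unique function $f$ with divisor $\sum_im_ia_i$. The differential $\omega=df/f$ has a simple pole of residue $m_i$ at $a_i$ and no other poles, so it has $n-2$ zeros.

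Since $e_j<p$, the function $f$ has ramification index $e_j$ at $P_j$ if and only if $\omega$ has a zero of order $e_j-1$ there. Consequently, covers of type $(m;e)$ branched at $b$ correspond bijectively to the points of $M_{0,n+r}(K)$ at which
\begin{equation}\label{eq:conditions}
\Div\omega=\sum_j(e_j-1)P_j-\sum_ia_i
\qquad\text{and}\qquad
\frac{f(P_j)}{f(P_{j'})}=\frac{b_j}{b_{j'}}\quad\text{for all }j,j' .
\end{equation}
The scalar in $f$ is fixed by $f(P_1)=b_1$.

\subsubsection{}
Take such a cover and the stable model of $(C,a_1,\dots,a_n,P_1,\dots,P_r)$. For a special point $x$, set $w(x)=(\Div f)(x)$.

\begin{proposition}\label{prop:crucial}
\hfill
\begin{enumerate}
\item Each component of the special fiber contains exactly one of the points $P_j$. We write $C_j$ for the component containing $P_j$.
\item The dual tree, with legs given by $a_1,\dots,a_n$, belongs to $\cT_p(m;e)$.
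\item On $C_j$, the differential with a simple pole of residue $w(x)$ at each special point $x\ne P_j$ vanishes to order $e_j-1$ at $P_j$.
\end{enumerate}
Thus $f/b_j$ reduces on $C_j$ to a tame three-point cover of type $(w^{(j)};e_j)$.
\end{proposition}

\begin{proof}
For a component $C_v$, choose $z=z_v$ such that $\infty$ is not special. Then
\[
\omega=\sum_i\frac{m_i\,dz}{z-a_i}=c_v\,\frac{\prod_j(z-P_j)^{e_j-1}}{\prod_i(z-a_i)}\,dz,
\qquad \val c_v=\lev_v\omega .
\]
Let $\eta_v$ be the reduction of $\omega/c_v$. By Lemma \ref{lem:reduction}(1), all levels are non-negative. If $P_j$ lies on $C_v$, then $\val b_j=\val_vf$ by Lemma \ref{lem:slopes}(2). In view of \eqref{eq:b}, each component contains at most one $P_j$.

We claim that all levels are zero. Suppose not, and choose $v$ of maximal level. By Lemma \ref{lem:reduction}(3), all residues of $\eta_v$ vanish, and $w(x)$ is divisible by $p$ for every special point $x$ of $C_v$. In particular no $a_i$ lies on $C_v$. By stability, $C_v$ contains at least two nodes.

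For each such node $x$, the maximality of the level and Lemma \ref{lem:slopes}(3) give $(\Div\omega)(x)\le-1$. So $x$ is a pole of $\eta_v$ by Lemma \ref{lem:slopes}(1). The divisor of zeros of $\eta_v$ is therefore either empty or equal to $(e_j-1)P_j$ for a single $j$. This contradicts Lemma \ref{lem:noresidue}, and the claim is proved.

Lemma \ref{lem:slopes}(3) now gives $(\Div\omega)(x)=-1$ at every node. Hence $\omega$ itself has non-zero reduction $\bar\omega_v$ on each $C_v$, with simple poles exactly at the nodes and at the $a_i$ on $C_v$. By Lemma \ref{lem:reduction}(2), its residue at such a point $x$ is $w(x)$. So $w(x)$ is not divisible by $p$.

Let $n_v$ be the number of these poles. The differential $\bar\omega_v$ has $n_v-2$ zeros, all lying at marked points $P_j$. If no $P_j$ were on $C_v$, we would have $n_v=2$, contrary to stability. This proves (1) and (3), and shows that $n_v=e_j+1$ when $C_v=C_j$.

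Finally, let $x\in C_{j'}$ be a node of thickness $\theta$ leading to $C_j$, with $j<j'$. By Lemma \ref{lem:slopes},
\[
\theta\,w(x)=\val b_j-\val b_{j'}>0 .
\]
This proves (2). For the last assertion, the reduction of $f/b_j$ on $C_j$ has divisor $\sum_xw(x)\,x$, takes the value $1$ at $P_j$, and has logarithmic differential $\bar\omega_v$.
\end{proof}

\subsection{Smoothing}
\subsubsection{}
Let $y\in\Mbar_{0,n+r}(k)$ be a stable curve satisfying (1)--(3) of Proposition \ref{prop:crucial}, with tree $\Gamma$. Here $w(x)$ is the weight of the corresponding flag of $\Gamma$.

\begin{proposition}\label{prop:smoothing}
The number of covers of type $(m;e)$ branched at $b$ whose stable reduction is $y$ equals $\prod_\eps w(\eps)$, the product being over the edges of $\Gamma$.
\end{proposition}

\begin{proof}
Let $S$ be the spectrum of the completed local ring of $\Mbar_{0,n+r}$ over $k$ at $y$. It is regular of dimension $n+r-3$. The $r-1$ nodes have local equations $XY=t_\eps$, and the $t_\eps$ form part of a regular system of parameters. The subscheme $S_0$ where all $t_\eps$ vanish is the completion of $\prod_jM_{0,e_j+2}$ at the point given by the components $C_j$; see \cite{Knudsen}.

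Since the genus is zero, the relative dualizing sheaf of the universal curve, twisted by $\sum_ia_i$, has a unique section $\omega$ with residue $m_i$ along $a_i$. Let $Z\subset S$ be the locus where $\omega$ vanishes to order at least $e_j-1$ along $P_j$ for all $j$. It is cut out by $n-2$ equations.

Over $S_0$, the residue theorem shows that $\omega$ restricts on the $j$-th component to the differential with residues $w^{(j)}$. By Lemma \ref{lem:reduced}, the scheme $Z\cap S_0$ is the reduced point $y$. So the $n-2$ equations of $Z$, together with the $t_\eps$, generate the maximal ideal of $S$. There are $n+r-3$ of them, and hence
\[
Z=\Spec k[[\,t_\eps:\eps\text{ an edge of }\Gamma\,]] .
\]

For an edge $\eps$ joining $j<j'$, set $g_\eps=f(P_j)/f(P_{j'})$. This is an invertible function on $M_{0,n+r}$, so on $S$ it is a unit times a monomial in the parameters of the nodes. At any $K$-point of $M_{0,n+r}$ specializing to $y$, the node $\eps$ has thickness $\val t_\eps$, and Lemma \ref{lem:slopes} gives $\val g_\eps=w(\eps)\val t_\eps$. The valuations of the parameters can be prescribed independently, so $g_\eps$ is a unit times $t_\eps^{w(\eps)}$. As $w(\eps)$ is not divisible by $p$, this unit has a $w(\eps)$-th root. We may therefore choose coordinates $\tau_\eps$ on $Z$, each a unit multiple of $t_\eps$, such that $g_\eps=\tau_\eps^{w(\eps)}$.

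The tree $\Gamma$ is connected, so the second condition in \eqref{eq:conditions} need only be imposed along its edges. The first condition holds at any point of $Z$ where the curve is smooth, because $\omega$ has exactly $n-2$ zeros. The covers in question thus correspond to the tuples $(\tau_\eps)$ of non-zero elements of $K$ of positive valuation with
\[
\tau_\eps^{w(\eps)}=b_j/b_{j'}
\]
for every edge $\eps$ joining $j<j'$. By \eqref{eq:b}, the right side has positive valuation. Each equation therefore has exactly $w(\eps)$ such solutions.
\end{proof}

\section{The $p$-Hurwitz numbers}

\subsection{The tree formula}
\subsubsection{}
We now combine the results of the last two sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b$ satisfy \eqref{eq:b}. By Proposition \ref{prop:crucial}, the stable reduction of a cover branched at $b$ is given by a tree $\Gamma\in\cT_p(m;e)$ together with, for each $j$, a point of the scheme of Lemma \ref{lem:reduced} for the residues $w^{(j)}$. Since $e_j+1\le p$, Theorem \ref{thm:single} shows that there are $\prod_jN_p(w^{(j)})$ such curves for each $\Gamma$. By Proposition \ref{prop:smoothing}, each is the reduction of exactly $\prod_\eps w(\eps)$ covers. So the number of covers branched at $b$ is the sum in (2).

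Now choose $k$ to contain elements $c_1,\dots,c_r$ which are algebraically independent over the prime field, and take $b_j=c_jt^{-j}$. Then \eqref{eq:b} holds, and the $b_j$ are algebraically independent. By \S\ref{sss:dictionary}, covers of type $(m;e)$ are parametrized by a scheme of finite type over the prime field, mapping to the space of branch points. We have just counted the points of its geometric generic fiber. The geometric fibers over a dense open subset have the same number of points. This proves (2), and (1) is the case of a tree with one vertex.
\end{proof}

\begin{example}
The number $H_p(m;e)$ is symmetric in the $e_j$, although the formula is not visibly so. Take $p=5$ and $m=(1^6,-6)$, corresponding to polynomials of degree six.

For $e=(3,3,2)$, the first vertex joins three legs into an edge of weight $3$, in $20$ ways. The second vertex cannot use this edge, as that would create an edge of weight $5$, so it joins the other three legs. Since $N_5(1,1,1,-3)=2$ and $N_5(3,3,-6)=1$, the total is $20\cdot(2\cdot3)^2=720$.

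For $e=(2,3,3)$, the first vertex creates an edge of weight $2$, in $15$ ways. The last vertex then contributes either $N_5(4,1,1,-6)=0$ or $N_5(3,2,1,-6)=1$. In the latter case the second vertex joins three of the four remaining legs. The total is $(15\cdot2)(4\cdot2\cdot3)=720$ again. Thus $h_5(6;6,3,3,2)=1$, whereas $h_0(6;6,3,3,2)=6$.
\end{example}

\subsection{The Hamilton--Jacobi equations}
\subsubsection{}
Assume $p>2$.

\begin{lemma}\label{lem:hamiltonian}
For $2\le e<p$ we have
\[
\mathsf H_e(u)=\frac1{(e+1)!}\sum_wN_p(w)\,u_{w_1}\cdots u_{w_{e+1}},
\]
where $w$ runs over the tuples in $(\Z\setminus p\Z)^{e+1}$ with sum zero.
\end{lemma}

\begin{proof}
Let $\pi$ be the operator which retains the powers of $z$ with exponent divisible by $p$. Then $\sum_\zeta u(\zeta z)^h=p\,\pi(u^h)$, so
\[
L^{e/p}=\lambda^e\exp\Bigl(-e\sum_{h\ge1}\frac{\pi(u^h)}{h\,\lambda^{h}}\Bigr).
\]
It follows that
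\[
\mathsf H_e(u)=[z^0]\sum_{s\ge1}\frac{(-1)^{s-1}e^{s-2}}{s!}
\sum_{h_1+\dots+h_s=e+1}\ \prod_{i=1}^s\frac{\pi(u^{h_i})}{h_i},
\]
where the $h_i$ are positive. There are $(e+1)!/\prod_ih_i!$ ordered partitions of $\{1,\dots,e+1\}$ into blocks of sizes $h_1,\dots,h_s$. Substituting \eqref{eq:N} into the right side of the lemma therefore gives the same expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HJ}]
By Theorem \ref{thm:main}, $F$ is the exponential generating function of the trees in the sets $\cT_p(m;e)$, each counted with its contribution. The term $x_ay_a/a$ may be regarded as a tree with no vertex, legs $(a,-a)$ and contribution $1/a$. Since $H_p$ is symmetric in the $e_j$, the series $\partial F/\partial t_e$ counts the trees whose first vertex has $e+1$ flags.

Remove this vertex. By the definition of $\cT_p$, its flags of positive weight are legs, and a leg of weight $a$ contributes $x_a$. A flag of weight $-a<0$ leads to a subtree, possibly without vertices, with a distinguished leg of weight $a$. Together with the weight of the connecting edge, such subtrees contribute $a\,\partial F/\partial x_a$. When the subtree has no vertex, this gives $y_a$, as it should.

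The remaining legs and vertices may be distributed among the subtrees in any way, since the ordering condition only involves vertices joined by an edge. The removed vertex contributes $N_p$ of the weights of its flags. Lemma \ref{lem:hamiltonian} now gives the stated equation. It determines $F$ by induction on the total degree in the $t_e$.
\end{proof}

\subsection{Comparison with characteristic zero}
\subsubsection{}
Theorem \ref{thm:main} includes the case $p=0$, so we may compare $H_p$ and $H_0$ tree by tree. We will use that the sum of the weights of any set of flags at a vertex is a partial sum of $m$. Part (2) of the next corollary is an analogue of the piecewise polynomiality of double Hurwitz numbers \cite{GJV}.

\begin{corollary}
Let $p>0$.
\begin{enumerate}
\item If $(m;e)$ is $p$-small and no partial sum of $m$ is a non-zero multiple of $p$, then $H_p(m;e)=H_0(m;e)$.
\item Among $p$-small types, fix $e$, the residue classes of the $m_i$ modulo $p$, and the signs of those partial sums of $m$ which are not divisible by $p$. Then $H_p(m;e)$ is zero or a homogeneous polynomial of degree $r-1$ in $m$.
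\end{enumerate}
\end{corollary}

\begin{proof}
In (1), we have $\cT_p(m;e)=\cT_0(m;e)$ and $N_p(w^{(j)})=N_0(w^{(j)})$ at every vertex. In (2), the data determine $\cT_p(m;e)$ and all the numbers $N_p(w^{(j)})$, and each of the $r-1$ edge weights is linear in $m$.
\end{proof}

\subsubsection{}
It remains to treat degree $p$.

\begin{proof}[Proof of Corollary \ref{cor:degp}]
Since $p$ divides no $m_i$, we have $n_+,n_-\ge2$. The only partial sums of $m$ which are non-zero multiples of $p$ are the sum of all positive entries and the sum of all negative entries. So a tree $\Gamma\in\cT_0(m;e)$ contributes equally to $H_0$ and $H_p$, except in the following two cases.
\begin{enumerate}
\item[(a)] Some edge has weight $p$. It separates the positive legs from the negative legs, and $\Gamma$ does not contribute to $H_p$.
\item[(b)] No edge has weight $p$, but at some vertex $j$ the legs beyond the positive flags are exactly the positive legs. If $j$ has $\kappa_+$ positive and $\kappa_-$ negative flags, then $\kappa_\pm\ge2$. Exactly one additional partition occurs in \eqref{eq:N} modulo $p$, and
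\[
N_0(w^{(j)})-N_p(w^{(j)})=(\kappa_+-1)!\,(\kappa_--1)!\,.
\]
\end{enumerate}
In both cases, each vertex $i$ strictly on the positive side of the edge or vertex in question has exactly one negative flag. It merges $e_i$ positive weights into their sum, and $N_0(w^{(i)})=(e_i-1)!$. In case (b) this sum is less than $p$, so $N_p(w^{(i)})$ has the same value. The negative side is similar, and every vertex on the positive side precedes every vertex on the negative side.

Suppose we have $h$ positive weights with total $p$, and we merge $e_i$ of them, leaving $h'=h-e_i+1$ weights. Summing the product of $(e_i-1)!$ and the new weight over all choices gives
\[
p\binom{h-1}{e_i-1}(e_i-1)!=p\,\frac{(h-1)!}{(h'-1)!}.
\]
So $l$ successive mergers which take $n_+$ weights to $\kappa_+$ weights contribute $p^l(n_+-1)!/(\kappa_+-1)!$ in total. The same holds on the negative side, with the order of the vertices reversed.

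Put $E_j=\sum_{i\le j}(e_i-1)$. This increases strictly from $E_0=0$ to $E_r=n_++n_--2$. Case (a) occurs precisely when $n_+-1=E_j$ for some $j$, and the edge then joins $j$ and $j+1$. Its weight is counted on both sides, so the total loss is
\[
p^{j}(n_+-1)!\cdot p^{\,r-j}(n_--1)!\cdot p^{-1}.
\]
Case (b) occurs precisely when $E_{j-1}<n_+-1<E_j$ for some $j$, and the total loss is then
\[
\frac{p^{j-1}(n_+-1)!}{(\kappa_+-1)!}\cdot\frac{p^{\,r-j}(n_--1)!}{(\kappa_--1)!}\cdot(\kappa_+-1)!\,(\kappa_--1)!\,.
\]
Exactly one of these alternatives holds, for exactly one $j$. In either case the loss is $p^{r-1}(n_+-1)!\,(n_--1)!$.

For pure-cycle covers we use \eqref{eq:pure} with $R=r+2$. Then $n_+-1=p-e_0$ and $n_--1=p-e_{r+1}$, so the factorials cancel and the loss is $p^{R-3}$.
\end{proof}

\end{document}
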